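# The Levi problem for noncommutative functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a similarity invariant domain of matrix tuples, uniformly open over compact sets, is the domain of existence of a noncommutative (NC) function if and only if each of its levels is pseudoconvex. For operator tuples this criterion fails, because of property (T). We show that a uniform version of pseudoconvexity is necessary and sufficient there, and that every operator domain has a single-sheeted envelope of holomorphy. Oka–Weil approximation, norm-preserving extension from subvarieties, and an answer to a question of Augat and McCarthy follow.

## 1. Introduction

The classical Levi problem, solved by Oka, Bremermann and Norguet, asks whether every pseudoconvex open set in $\mathbb C^N$ is the domain of existence of a holomorphic function. In Taylor's NC function theory [T, KV], a domain has one level for each matrix size, and functions must respect direct sums and similarities. Oka's theorem gives unrelated functions on the separate levels. The NC Levi problem is to construct NC functions from the geometry alone.

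**Previous results.** The global theory has mainly concerned domains that are already defined by NC functions.

- Agler and McCarthy [AM1] proved Oka–Weil and realization theorems on polyhedra $B_\delta=\{\|\delta(x)\|<1\}$, where $\delta$ is a matrix of free polynomials. Ball, Marx and Vinnikov [BMV] proved realization and extension theorems for more general NC defining functions.
- Shamovich [S] showed that the levels of the similarity envelopes of such domains are classical domains of holomorphy. Finite-dimensional representations of function algebras on operator balls are studied in [SSSS].
- Plurisubharmonic NC functions were described in [DHKMV] and by Pascoe [P], with a theory of pseudoconvex sets as a motivation. Pascoe also proved a monodromy theorem for arbitrary connected free sets.
- For operator tuples, [AM2] assumed strong operator continuity. Augat and McCarthy [AuM] removed this assumption on balanced domains and asked whether balancedness is needed. Mancuso [M] showed that on any $B_\delta$ the value $F(x)$ lies in the weakly closed algebra generated by $x$.

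To my knowledge, no geometric characterization of NC domains of holomorphy was known in either setting.

### Definitions

Fix $g\ge1$. A *tuple* is $x=(x^1,\dots,x^g)\in B(H_x)^g$, with $\|x\|=\max_r\|x^r\|$. We work in two settings.

- In the *matrix setting*, Hilbert spaces are finite-dimensional and direct sums are finite.
- In the *operator setting*, Hilbert spaces are separable, possibly finite-dimensional, and direct sums are countable.

An *intertwiner* $L:x\to y$ is a bounded operator with $Lx^r=y^rL$ for all $r$. An *NC function* on a class $E$ of tuples assigns $F(x)\in B(H_x)$ to each $x\in E$, so that $LF(x)=F(y)L$ for all intertwiners between points of $E$. These functions form an algebra $\mathcal N(E)$, which contains the coordinates $z=(z^1,\dots,z^g)$. For a matrix $F$ of NC functions put $\|F\|_K=\sup_{x\in K}\|F(x)\|$.

A class is *stable* if it is bounded and closed under unitary equivalence, direct sums and direct summands. Given a class $\Omega$, let $d(x)\in[0,\infty]$ be the distance from $x$ to $B(H_x)^g\setminus\Omega$, and let $d(K)=\inf_K d$.

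**Definition.** A *domain* is a union $\Omega=\bigcup K_l$ of stable classes $K_1\subset K_2\subset\cdots$ such that $d(K_l)>0$ for every $l$, and each point of $\Omega$ is a norm-interior point of some $K_l$.

In the operator setting this is the unitarily invariant, summand-closed form of the exhaustion condition in [AuM]. In the matrix setting, write $\Omega_n=\Omega\cap M_n^g$. A levelwise open class closed under unitary equivalence, sums and summands is a domain exactly when it is *uniformly open over compact sets*:

> for every compact $C\subset\Omega_n$, the direct sums of points of $C$ stay a positive distance from the boundary.

Indeed, one can take the stable classes generated by a compact exhaustion. Examples are polyhedra, operator space balls, invertibility sets of linear pencils, and increasing unions of these.

Let $\mathcal O(\Omega)$ be the Fréchet algebra of NC functions bounded on every $K_l$. Its elements are holomorphic on each level [KV, AuM]. They extend by $F(SxS^{-1})=SF(x)S^{-1}$ to the class $\Omega^{\rm sim}$ of tuples similar to points of $\Omega$. The *hull* of $K\subset\Omega$ is
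$$\widehat K=\{y\in\Omega:\ \|F(y)\|\le\|F\|_K\text{ for all matrices }F\text{ over }\mathcal O(\Omega)\}.$$

### Results

**Theorem A (Levi problem for matrices).** *For a matrix domain $\Omega$ the following are equivalent.*

1. *Every level $\Omega_n\subset\mathbb C^{gn^2}$ is pseudoconvex.*
2. *$d(\widehat K_l)=d(K_l)$ for every $l$.*

*If they hold, there is a single $F\in\mathcal O(\Omega)$ whose domain of existence at level $n$ is $\Omega_n^{\rm sim}$, for every $n$. In particular, a similarity invariant matrix domain is the domain of existence of an NC function if and only if its levels are pseudoconvex.*

The domain need not be connected or contain a scalar point. I do not know whether uniform openness over compact sets can be dropped from the last statement.

In the operator setting, write $K\Subset\Omega$ if $K$ lies in some $K_l$. Call $\Omega$ *uniformly pseudoconvex* if for each $K\Subset\Omega$ there is $K'\Subset\Omega$ containing every closed analytic disc in $\Omega$ whose boundary lies in $K$. This is Hartogs' continuity principle.

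A *representation* of $\mathcal O(\Omega)$ is a unital homomorphism $\pi$ into $B(H)$, with $H$ separable. Let $\|\pi\|_K$ be the least $c\le\infty$ with $\|\pi(F)\|\le c\|F\|_K$ for all matrices $F$.

**Theorem B (Levi problem for operators).** *For an operator domain $\Omega$ the following are equivalent.*

1. *$\Omega$ is uniformly pseudoconvex.*
2. *$\widehat K\Subset\Omega$ whenever $K\Subset\Omega$.*
3. *Every representation with $\|\pi\|_K\le1$ for some $K\Subset\Omega$ is evaluation at a point of $\Omega$.*

An *operator-valued* NC function is an infinite matrix of NC functions that defines a bounded operator at each point. A domain $\Omega'\supset\Omega$ is an *extension* of $\Omega$ if every operator-valued NC function on $\Omega$ extends uniquely to $\Omega'$. A *domain of holomorphy* is an operator domain with no proper extension.

**Theorem C.** *Every operator domain has a largest extension, namely*
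$$\Omega^{\rm env}=\{\pi(z):\ \|\pi\|_K<\infty\text{ for some }K\Subset\Omega\},$$
*and each such $\pi$ is determined by $\pi(z)$. An operator domain is a domain of holomorphy if and only if it is similarity invariant and uniformly pseudoconvex.*

Thus envelopes of holomorphy have one sheet, unlike those in $\mathbb C^N$.

**Theorem D.** *There is a similarity invariant operator domain, all of whose finite-dimensional affine slices are pseudoconvex, with a boundary point across which every NC function extends. It is an increasing union of domains of holomorphy.*

So Theorem A and the Behnke–Stein theorem both fail for operators. Section 8 gives the applications.

### Standard tools

We use the following results; see [D] for the first two and [Pa] for the rest.

- **(V)** (Voiculescu.) Let $\rho,\sigma$ be unital $*$-representations of a separable C\*-algebra on separable spaces, with $\rho$ faithful and of infinite multiplicity. Then $\rho\oplus\sigma$ is a point-norm limit of unitary conjugates of $\rho$.
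- **(Q)** For any tuple $x$ there are finite rank contractions $e_j\to1$ strongly with $\|xe_j-e_jx\|\to0$.
- **(A)** (Arveson, Stinespring, Sarason.) A unital completely contractive map from a unital subalgebra of a C\*-algebra into $B(H)$ has a completely positive extension. If the map is a homomorphism, it is the compression of a $*$-representation to $M\ominus N$, where $N\subset M$ are invariant under the subalgebra.
- **(P)** (Paulsen.) A unital completely bounded homomorphism $\pi$ of an operator algebra into $B(H)$ equals $S\pi_0S^{-1}$, with $\pi_0$ completely contractive and $\|S\|\|S^{-1}\|\le\|\pi\|_{cb}$. For maps into $M_n$ one has $\|\pi\|_{cb}\le n\|\pi\|$.
- **(BRS)** (Blecher, Ruan, Sinclair.) The quotient of a unital operator algebra by a proper closed ideal is a unital operator algebra.

We also use that $-\log d$ is plurisubharmonic on a pseudoconvex open set [H, Theorem 2.6.7].

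## 2. Automatic continuity for operators

This section concerns the operator setting only.

An NC function is bounded on every stable class, because $F(\bigoplus x_j)=\bigoplus F(x_j)$. The same holds for operator-valued functions. In particular $\mathcal O(\Omega)=\mathcal N(\Omega)$.

Also, $K\Subset\Omega$ exactly when every sequence in $K$ has its direct sum in $\Omega$. Indeed, if $x_l\in K\setminus K_l$ for all $l$, then $\bigoplus x_l$ lies in no $K_m$.

For stable $K$, let $K^\varepsilon$ be the class of direct summands of tuples $x+h$ with $x\in K$ and $\|h\|\le\varepsilon$. It is stable, and $(K^\varepsilon)^{\varepsilon'}\subset K^{\varepsilon+\varepsilon'}$. If $\varepsilon<d(K_l)$ then $K_l^\varepsilon\Subset\Omega$. Passing to a subsequence, we always assume
$$K_l^{\varepsilon_l}\subset K_{l+1}\quad\text{for some }\varepsilon_l>0.$$

Let $C^*(K)$ be the unital C\*-algebra of functions on $K$ generated by $z$, with norm $\|\cdot\|_K$. Part (c) below uses Voiculescu's theorem in the manner of Hadwin [Ha].

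**Proposition 1.** *Let $K$ be stable and $F\in\mathcal N(K^\varepsilon)$.*

(a) *For $x,y\in K$ and $T\in B(H_y,H_x)$,*
$$\|F(x)T-TF(y)\|\le\varepsilon^{-1}\|F\|_{K^\varepsilon}\|xT-Ty\|.$$

(b) *If $x_k,x\in K$ and $x_k\to x$ strongly, then $F(x_k)\to F(x)$ strongly.*

(c) *$F|_K\in C^*(K)$. Every unital $*$-representation $\sigma$ of $C^*(K)$ on a separable space satisfies $\sigma(z)\in K^\varepsilon$ and $\sigma(F)=F(\sigma(z))$.*

(d) *A $*$-strong limit of a sequence in $K$ lies in $K^\varepsilon$.*

*Proof.* (a) Conjugating $x\oplus y$ by $\begin{pmatrix}1&tT\\0&1\end{pmatrix}$ adds the corner $t(xT-Ty)$. If this has norm at most $\varepsilon$, the value of $F$ at the new point has corner $t(F(x)T-TF(y))$. The estimate follows.

(b) Take $e_j$ from (Q). For fixed $j$ we have $x_ke_j\to xe_j$ in norm. Applying (a) to the pairs $(x_k,x)$ and $(x,x)$ gives
$$\limsup_k\|(F(x_k)-F(x))e_j\|\le2\varepsilon^{-1}\|F\|_{K^\varepsilon}\|xe_j-e_jx\|.$$
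Since $F$ is bounded and $e_j\to1$ strongly, (b) follows.

(c) Let $\mathcal B$ be the separable C\*-algebra generated by $C^*(K)$ and $F|_K$. Evaluation at a suitable direct sum $X\in K$ is faithful on $\mathcal B$ and has infinite multiplicity. For a unital $*$-representation $\sigma$ of $\mathcal B$ on a separable space, (V) gives unitaries with
$$U_kb(X)U_k^*\to b(X)\oplus\sigma(b)\qquad(b\in\mathcal B).$$
Hence $X\oplus\sigma(z)\in K^{\varepsilon/2}$. By (a), $F$ is norm continuous on $K^{\varepsilon/2}$, so $\sigma(F)=F(\sigma(z))$.

This operator commutes with everything that commutes with $\sigma(z)$, so it lies in the weak closure of $\sigma(C^*(K))$. Every bounded functional on $\mathcal B$ has the form $\langle\sigma(\cdot)\xi,\eta\rangle$. The Hahn–Banach theorem now gives $\mathcal B=C^*(K)$.

(d) Evaluating $*$-polynomials at the limit defines a $*$-representation of $C^*(K)$. Apply (c). ∎

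## 3. Pseudoconvexity and invariant subspaces

The first lemma is a Tannaka-type statement, related to the double commutant theorem of Blecher and Solel [BS]. It does not assume pseudoconvexity.

**Lemma 2.** *Let $E$ be a matrix domain, or a stable class in the operator setting. Let $x\in E$, and let $M\subset H_x$ be a closed subspace invariant under $F(x)$ for all $F\in\mathcal N(E)$. Then there are $X,X'\in E$ and intertwiners $L:X\to X'$ and $P:X\to x$ with $M=\overline{P(\ker L)}$.*

*Proof.* It suffices, given $\xi\in M$, to find $L,P$ with $\xi\in P(\ker L)\subset M$. We can then take a direct sum, with suitable scalings, over an orthonormal basis of $M$.

Choose a set $E_0\ni x$ of representatives for the unitary equivalence classes in $E$. Form the algebraic direct sum of algebraic tensor products
$$\mathcal R=\bigoplus_{w\in E_0}H_w\otimes\overline{H_w}.$$
A family $T=(T_w)$ of linear maps $H_w\to H_w$ acts on $\mathcal R$ by $u\otimes\bar v\mapsto\langle T_wu,v\rangle$. Let $\mathcal R_0$ be the span of the elements
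$$J\alpha\otimes\bar\beta-\alpha\otimes\overline{J^*\beta},\qquad J:w\to w'\text{ an intertwiner}.$$
A family of bounded operators annihilates $\mathcal R_0$ exactly when it defines an NC function.

If $\eta\perp M$, every NC function annihilates $\xi\otimes\bar\eta$. In the matrix setting every linear functional on $\mathcal R$ is given by a family of operators, so $\xi\otimes\bar\eta\in\mathcal R_0$. In the operator setting every trace-norm continuous functional is given by a family of bounded operators, so $\xi\otimes\bar\eta$ lies in the trace-norm closure of $\mathcal R_0$.

In the matrix setting let $(\eta_k)$ be a basis of $M^\perp$. In the operator setting let it list a countable dense subset of $M^\perp$, each element infinitely often. Write
$$\xi\otimes\bar\eta_k=\rho_k+\sum_ju_{kj}\otimes\bar v_{kj},\qquad\rho_k\in\mathcal R_0,\qquad\sum_j\|u_{kj}\|^2=\sum_j\|v_{kj}\|^2\le2^{-k}.\tag{1}$$
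The sums are finite, and are empty in the matrix setting.

List as $e_i\in H_{w_i}$ the vector $e_0=\xi$, all the $u_{kj}$, and nonzero multiples of all the vectors $\alpha,J\alpha$ used to write the $\rho_k$. Choose the multiples so that $\sum\|e_i\|^2<\infty$. Put $X=\bigoplus w_i$ and $e=(e_i)\in H_X$.

Let $N$ be the joint kernel of all intertwiners from $X$ to points of $E$ that kill $e$. Countably many of them suffice, and finitely many in the matrix setting. So $N=\ker L$ for a single intertwiner $L$. Let $P$ be the zeroth coordinate map; then $\xi=Pe\in PN$.

Let $t=(t_i)\in N$. Each linear relation among the $e_i$ in one space $H_w$, and each relation $Je_i=ce_j$, says that an intertwiner kills $e$. The same relations therefore hold for $t$. Hence there are linear maps $T_w$, possibly unbounded, with $T_{w_i}e_i=t_i$, and this family annihilates every $\rho_k$.

Applying the family to the algebraic identity (1) gives $|\langle t_0,\eta_k\rangle|\le2^{-k/2}\|t\|$, and $\langle t_0,\eta_k\rangle=0$ in the matrix setting. In both cases $Pt=t_0\in M$. ∎

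Let $M$ be a closed subspace invariant under the tuple $x\in\Omega$, with projection $p$. Write $x|M$ for the restriction and $x/M$ for the compression to $M^\perp$. Consider the analytic disc
$$x_M(\zeta)=x+(\zeta-1)\,px(1-p),\qquad|\zeta|\le1.$$
Its boundary values are unitarily equivalent to $x$, and its centre is $x|M\oplus x/M$.

Call $M$ *admissible* if this disc lies in $\Omega$. In that case $x|M$ and $x/M$ lie in $\Omega$. The subspaces $0$ and $H_x$ are admissible, and $M\oplus M'$ is admissible for $x\oplus x'$ exactly when both $M$ and $M'$ are.

If $\Omega$ is a matrix domain with pseudoconvex levels and $M$ is admissible, the maximum principle gives $d(x_M(\zeta))\ge d(x)$. Passing to a summand cannot decrease $d$, so
$$d(x|M)\ge d(x),\qquad d(x/M)\ge d(x).\tag{2}$$

**Lemma 3.** *Let $\Omega$ be a matrix domain with pseudoconvex levels, or a uniformly pseudoconvex operator domain. Let $L:x\to y$ be an intertwiner between points of $\Omega$, and let $N$ be admissible for $x$. Then $N\cap\ker L$ is admissible for $x$, and $\overline{LN}$ is admissible for $y$.*

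*Consequently, the subspaces $M$ of Lemma 2 are admissible whenever $E\subset\Omega$.*

*Proof.* Put $X=x\oplus y$. The discs of all admissible subspaces of $X$ stay a fixed positive distance from the complement of $\Omega$. In the operator setting they lie in one $K_m$. Therefore admissibility is preserved along norm-continuous paths of invariant projections. It is also preserved under strong limits of sequences of projections; in the operator setting this uses Proposition 1(d).

The graphs $G_t=\{(v,tLv):v\in N\}$, for $0\le t<\infty$, are invariant under $X$, and $G_0$ is admissible. With $T=L|_N$, the projection of $N\oplus H_y$ onto $G_t$ is
$$\begin{pmatrix}(1+t^2T^*T)^{-1}&tT^*(1+t^2TT^*)^{-1}\\ tT(1+t^2T^*T)^{-1}&1-(1+t^2TT^*)^{-1}\end{pmatrix}.$$
It is norm continuous in $t$, so every $G_t$ is admissible. By the spectral theorem it converges strongly, as $t\to\infty$, to the projection onto $\ker T\oplus\overline{\operatorname{ran}T}$. Both summands are therefore admissible.

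For the last assertion, apply this first to $\ker L$ and then to $\overline{P(\ker L)}$. ∎

## 4. Proof of Theorem A

Until the last proof of this section, $\Omega$ is a matrix domain with pseudoconvex levels.

The plan is as follows. If NC functions do not separate $y$ from $K_1$, duality expresses evaluation at $y$ through points of $K_1,\dots,K_m$, with tiny contributions from all but $K_1$. We remove those contributions one at a time by interpolating Hilbert norms. The next lemma controls the distance to the boundary during this process. Its qualitative part is the orbit convexity proved in [S] for domains defined by an NC function.

**Lemma 4.** *Let $S$ be positive and invertible, and suppose $x$ and $x'=SxS^{-1}$ lie in $\Omega$. For $0<\theta<1$ we have $S^\theta xS^{-\theta}\in\Omega$ and*
$$d(S^\theta xS^{-\theta})\ge d(x)^{1-\theta}d(x')^\theta.$$

*Proof.* We may assume that this level of $\Omega$ is not the whole space. Put $S_t=(1-t+tS^2)^{1/2}$ for $0\le t\le1$. The tuple $S_txS_t^{-1}$ is unitarily equivalent to the restriction of $x\oplus x'$ to the range of the intertwiner $v\mapsto(\sqrt{1-t}\,v,\sqrt t\,Sv)$. By Lemma 3 and (2), it lies in $\Omega$ at distance at least $d(x\oplus x')$ from the boundary.

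Let $I$ be the set of $t$ such that $S_t^sxS_t^{-s}\in\Omega$ for all $s\in[0,1]$. It is open and contains $0$. For $t\in I$, the function
$$\zeta\mapsto-\log d(S_t^\zeta xS_t^{-\zeta})$$
is subharmonic on the strip $0<\operatorname{Re}\zeta<1$, continuous on its closure, and independent of $\operatorname{Im}\zeta$. So it is convex in $\operatorname{Re}\zeta$.

In particular $d(S_t^sxS_t^{-s})\ge d(x\oplus x')$ for $t\in I$, so $I$ is closed. Thus $1\in I$, and convexity gives the inequality. ∎

For the next two results, suppose that $y\in\Omega_n^{\rm sim}$ satisfies
$$\|F(y)\|\le\|F\|_{K_1}\quad\text{for all matrices }F\text{ over }\mathcal O(\Omega).\tag{3}$$

**Lemma 5.** *Let $c_1>1$ and $c_2,c_3,\ldots>0$. There are $m$, points $x_l\in K_l$, and operators $A_l:H_{x_l}\to\mathbb C^n$ and $B_l:\mathbb C^n\to H_{x_l}$ of norm at most $c_l$, such that*
$$F(y)=\sum_{l=1}^mA_lF(x_l)B_l\quad\text{for all }F\in\mathcal N(\Omega).\tag{4}$$

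*Proof.* Let $\mathcal T$ be the set of maps $\mathcal N(\Omega)\to M_n$ of the form $F\mapsto AF(x)B$ with $x\in\Omega$. Let $\Gamma_l$ consist of those with $x\in K_l$ and $\|A\|,\|B\|\le1$. Direct sums show that $\mathcal T$ is a vector space and that $\Gamma_l$ is absolutely convex.

The set $\Gamma$ of finite sums $\sum_lc_l^2\gamma_l$, with $\gamma_l\in\Gamma_l$, is absolutely convex and absorbing. We must show that $\mathrm{ev}_y\in\Gamma$. If not, there is a linear functional $\Lambda$ on $\mathcal T$ with $|\Lambda|\le1$ on $\Gamma$ and $\Lambda(\mathrm{ev}_y)\ge1$.

Using the matrix units $E_{ij}$ of $M_n$, define $G_{ij}$ by
$$\langle G_{ij}(x)\xi,\eta\rangle=\Lambda\big(F\mapsto\langle F(x)\xi,\eta\rangle E_{ij}\big).$$
Each $G_{ij}$ respects intertwiners and is bounded by $c_l^{-2}$ on $K_l$, so $G_{ij}\in\mathcal O(\Omega)$. By linearity,
$$\Lambda(\tau)=\sum_{i,j}\tau(G_{ij})_{ij}\qquad(\tau\in\mathcal T).\tag{5}$$

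By (3) and (A), $\mathrm{ev}_y|_{\mathcal O(\Omega)}$ extends to a unital completely positive map on the C\*-product $\mathcal B=\prod_{x\in K_1}B(H_x)$, taken over a set of representatives. The associated positive functional on $M_n(\mathcal B)$ is a weak\* limit of finite sums of positive vector functionals on the factors.

Hence the extension is a pointwise limit of maps $b\mapsto\sum_iV_i^*b(x_i)V_i$ with $x_i\in K_1$. Since $\sum_iV_i^*V_i\to1$, it follows that $\mathrm{ev}_y$ is a limit, pointwise on $\mathcal O(\Omega)$, of elements of $\Gamma_1$. Now (5) gives $|\Lambda(\mathrm{ev}_y)|\le c_1^{-2}<1$, a contradiction. ∎

**Proposition 6.** *Under (3), $y\in\Omega$ and $d(y)\ge d(K_1)$.*

*Proof.* **Constants.** Fix numbers $0<r_l<d(K_l)$. Choose $1\le R_1\le R_2\le\cdots$ with $\|x\|\le R_l$ on $K_l$. Then $\|y\|\le R_1$. Put $C=4R_1+1$. For $l\ge2$ choose $\theta_l\in(0,1)$ so small that
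$$d(K_{l-1})^{1-\theta_l}\,r_l^{\theta_l}\ge r_{l-1}.\tag{6}$$
Let $0<\varepsilon<1/2$ and $\eta_1=\varepsilon$. For $l\ge2$ choose successively $0<\eta_l\le2^{-l}\varepsilon$ with
$$C^{1-\theta_l}(2\eta_l)^{\theta_l}\le\eta_{l-1}.\tag{7}$$
Apply Lemma 5 with $c_1=1+\varepsilon$ and $c_l=\eta_l/(2R_l)$ for $l\ge2$.

**Subspaces.** For $k\le m$ put
$$X_k=x_1\oplus\cdots\oplus x_k\in K_k,\qquad b_k\xi=(B_1\xi,\dots,B_k\xi),$$
$$M_k=\operatorname{span}\{F(X_k)b_k\xi:\ F\in\mathcal N(\Omega),\ \xi\in\mathbb C^n\}.$$
By Lemma 3, $M_k$ is admissible, so $d(X_k|M_k)\ge d(K_k)$. Dropping the last coordinate gives a surjective intertwiner $q_k:M_k\to M_{k-1}$.

Define a $g$-tuple $D_k$ of maps $M_k\to\mathbb C^n$ by
$$D_kv=\sum_{l\le k}(A_lx_l-yA_l)v_l.$$
For $l\ge2$ we have $\|A_lx_l-yA_l\|\le\eta_l$, and so $\|D_k\|\le C$. Applying (4) to $F$ and to $z^rF$ shows that $D_m=0$.

**Interpolation.** By descending induction we construct Hilbert norms $|\cdot|_k$ on $M_k$. Writing $Y_k$ for the tuple $X_k|M_k$ acting on $(M_k,|\cdot|_k)$, we require:

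- (a) $|v|_k\ge\|v\|$ and $|b_k\xi|_k\le(1+2\varepsilon)\|\xi\|$;
- (b) $Y_k\in\Omega$ and $d(Y_k)\ge r_k$;
- (c) $\|D_kv\|\le\eta_k|v|_k$.

For $k=m$ the original norm works. Suppose $|\cdot|_k$ has been constructed, with $k\ge2$. The quotient norm that it induces on $M_{k-1}$ through $q_k$ dominates the original norm. So it equals $\|Sv\|$ for some operator $S\ge1$ on $M_{k-1}$. Set
$$|v|_{k-1}=\|S^{\theta_k}v\|.$$

This norm lies between the original norm and the quotient norm. Since $b_{k-1}=q_kb_k$, (a) follows.

For (b), let $u=X_{k-1}|M_{k-1}$ with the original norm. The map $q_k:Y_k\to u$ intertwines points of $\Omega$, so its kernel is admissible. Thus $SuS^{-1}$, which is unitarily equivalent to $Y_k/\ker q_k$, lies in $\Omega$ and satisfies $d(SuS^{-1})\ge r_k$. The tuple $Y_{k-1}$ is unitarily equivalent to $S^{\theta_k}uS^{-\theta_k}$. Lemma 4 and (6) give (b).

For (c), each $v\in M_k$ satisfies
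$$\|D_{k-1}q_kv\|\le\|D_kv\|+\eta_k\|v\|\le2\eta_k|v|_k.$$
Hence $\|D_{k-1}S^{-1}\|\le2\eta_k$, while $\|D_{k-1}\|\le C$. The three lines theorem and (7) give $\|D_{k-1}S^{-\theta_k}\|\le\eta_{k-1}$, which is (c).

**Conclusion.** Work on $(M_1,|\cdot|_1)$ and put $A=A_1|_{M_1}$. Then
$$\|A\|\le1+\varepsilon,\qquad\|AY_1-yA\|\le\varepsilon,\qquad\|Ab_1-1\|\le\varepsilon.$$
The last estimate comes from (4) with $F=1$. So $B=b_1(Ab_1)^{-1}$ is a right inverse of $A$, with $\|B\|\le1+O(\varepsilon)$. All implied constants depend only on $R_1$.

Put $Y=Y_1-B(AY_1-yA)$. Then $AY=yA$. For small $\varepsilon$ we have $Y\in\Omega$ and $d(Y)\ge r_1-O(\varepsilon)$. Since $y$ is similar to a point of $\Omega$, Lemma 3 shows that $\ker A$ is admissible for $Y$. The quotient $Y/\ker A$ is unitarily equivalent to
$$y'=(AA^*)^{-1/2}\,y\,(AA^*)^{1/2}.$$
Therefore $d(y')\ge r_1-O(\varepsilon)$. From $\|B\|^{-2}\le AA^*\le\|A\|^2$ we get $\|y'-y\|=O(\varepsilon)$. Letting $\varepsilon\to0$ gives $d(y)\ge r_1$. As $r_1<d(K_1)$ was arbitrary, the proof is complete. ∎

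**Proof of Theorem A.** Discarding finitely many $K_l$ does not change $\mathcal O(\Omega)$. So Proposition 6 holds with any $K_l$ in place of $K_1$, which proves (1)⇒(2).

Assume (2). Then $\widehat K_l\cap\Omega_n$ is bounded, closed in $\Omega_n$, and at positive distance from the boundary, hence compact. Every compact subset of $\Omega_n$ lies in some $K_l$, and its classical holomorphic hull lies in $\widehat K_l$. So $\Omega_n$ is holomorphically convex, and therefore pseudoconvex.

Now assume (1), and let $y_k\in\Omega_n^{\rm sim}$ converge to a boundary point of $\Omega_n^{\rm sim}$. We claim that the functions bounded on $(y_k)$ form a meagre subset of $\mathcal O(\Omega)$.

Otherwise the Banach–Steinhaus theorem gives $c,l$ with $\|F(y_k)\|\le c\|F\|_{K_l}$ for all $F$ and $k$. By (P), $y_k=S_ky_k'S_k^{-1}$, where $\|S_k\|\|S_k^{-1}\|\le nc$ and $y_k'$ satisfies (3) for $K_l$. By Proposition 6, the ball of radius $d(K_l)/(nc)$ about $y_k$ lies in $\Omega_n^{\rm sim}$. This is a contradiction, and the claim follows.

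Consider each level $\Omega_n^{\rm sim}$ with nonempty boundary, and each rational point in it. The largest open ball in the level about that point contains a sequence tending to the boundary. By Baire's theorem, one $F\in\mathcal O(\Omega)$ is unbounded on all of these countably many balls.

A local continuation of $F$ across a boundary point would make $F$ bounded on one of them, as in the classical Cartan–Thullen theorem [H, §2.5]. So each $\Omega_n^{\rm sim}$ is the domain of existence of $F$. Conversely, classical domains of existence are pseudoconvex. ∎

## 5. Proof of Theorem B

From now on we work in the operator setting. Call a closed subspace of $H_x$ *$\mathcal O$-invariant* if it is invariant under $F(x)$ for all $F\in\mathcal O(\Omega)$. Proposition 1(c), together with (A) applied in the separable algebra $C^*(K_l)$, gives the following for every domain.

**Lemma 7.** *If $\|\pi\|_{K_l}\le1$, then up to unitary equivalence $\pi$ is the compression of evaluation at some $x\in K_{l+1}$ to $M\ominus N$, where $N\subset M$ are $\mathcal O$-invariant.*

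**(1)⇒(3).** Pass to a subsequence so that every disc in $\Omega$ with boundary in $K_l^{\varepsilon_l}$ lies in $K_{l+1}$.

*Step 1: $\mathcal N(K_{l+2})$ is dense in $\mathcal N(K_{l+1})$ for $\|\cdot\|_{K_l}$.* By Proposition 1(c), both algebras restrict into $C^*(K_l)$. Moreover, a bounded functional on $C^*(K_l)$ acts on them as $F\mapsto\langle F(x)\xi,\eta\rangle$ for some $x\in K_l^{\varepsilon_l}$.

Suppose the functional annihilates $\mathcal N(K_{l+2})$. Then
$$M=\overline{\{G(x)\xi:\ G\in\mathcal N(K_{l+2})\}}$$
contains $\xi$ and is orthogonal to $\eta$. It is admissible by Lemma 3, so $x|M\in K_{l+1}$. The inclusion $x|M\to x$ is an intertwiner, so $F(x)M\subset M$ for every $F\in\mathcal N(K_{l+1})$. The functional therefore annihilates $\mathcal N(K_{l+1})$, and Hahn–Banach proves Step 1.

*Step 2: every $\mathcal O$-invariant subspace is admissible.* Given $F_{l+1}\in\mathcal N(K_{l+1})$ and $\gamma>0$, use Step 1 to choose $F_{k+2}\in\mathcal N(K_{k+2})$, for $k\ge l$, with
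$$\|F_{k+2}-F_{k+1}\|_{K_k}<2^{-k}\gamma.$$
The limit belongs to $\mathcal O(\Omega)$ and is within $\gamma$ of $F_{l+1}$ on $K_l$. Hence an $\mathcal O$-invariant subspace at $x\in K_l$ is invariant under $\mathcal N(K_{l+1})$. By Lemma 3 it is admissible.

*Step 3.* Write $\pi$ as in Lemma 7. Step 2, applied twice, shows that $x|M$ and $y=(x|M)/N$ lie in $\Omega$. The inclusion and the quotient map are intertwiners, so $\pi(F)=F(y)$.

**(3)⇒(2).** For any sequence $y_j\in\widehat K$, the representation $\pi=\bigoplus\mathrm{ev}_{y_j}$ satisfies $\|\pi\|_K\le1$. So $\bigoplus y_j=\pi(z)\in\Omega$. Hence $\widehat K\Subset\Omega$.

**(2)⇒(1).** By the maximum principle, a disc in $\Omega$ with boundary in $K$ lies in $\widehat K$. ∎

## 6. Proof of Theorem C

Here $\Omega$ is an arbitrary operator domain.

**Lemma 8.** *Let $x,x+h\in\Omega$, let $M$ be $\mathcal O$-invariant at $x$, and let $F\in\mathcal O(\Omega)$. If every $h^r$ has range in $M$, so does $F(x+h)-F(x)$. If every $h^r$ vanishes on $M$, so does $F(x+h)-F(x)$.*

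*Proof.* Put $w=x+h$. For $u\in\Omega$ and small $k$, let $\Delta F(u,w)[k]$ be the upper right corner of $F\begin{pmatrix}u&k\\0&w\end{pmatrix}$. We use the standard properties of this difference operator [KV, Chapter 2; AuM, §3]. It extends to a bounded linear map of $k$, and
$$F(w)-F(x)=\Delta F(x,w)[h],\qquad J\,\Delta F(u,w)[k]=\Delta F(u',w)[Jk]$$
for every intertwiner $J:u\to u'$.

Fix $r$ and $\xi,\eta\in H_w$. For $v\in H_u$, let $k_v$ have $r$th entry $\langle\cdot,\eta\rangle v$ and other entries zero. The second identity shows that
$$G(u)v=\Delta F(u,w)[k_v]\,\xi$$
defines an NC function on $\Omega$. So $G(x)M\subset M$.

By linearity, $\Delta F(x,w)[k]$ has range in $M$ whenever $k$ has finite rank and range in $M$. Take $k=hp_j$, with finite rank projections $p_j\to1$ strongly. After scaling $k$, Proposition 1(b) lets us pass to the limit. This proves the first assertion.

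The second follows by applying the first to the domain $\{u^*:u\in\Omega\}$, the function $u\mapsto F(u^*)^*$, and the subspace $M^\perp$. ∎

Let $\pi,x,M,N$ be as in Lemma 7, and put $y=\pi(z)$. We draw two conclusions.

*(i) If $\|h\|\le\varepsilon_{l+1}$, then $y+h=\pi'(z)$ for some $\pi'$ with $\|\pi'\|_{K_{l+2}}\le1$.*

Extend $h$ by zero to $H_x$. It has range in $M$ and vanishes on $N$. By Lemma 8, both subspaces are $\mathcal O$-invariant at $x+h\in K_{l+2}$. Let $\pi'$ be the compression of $\mathrm{ev}_{x+h}$ to $M\ominus N$.

*(ii) An operator $T$ that commutes with $y$ commutes with every $\pi(F)$.*

Extend $T$ by zero, and put $S=1+tT$ and $h=SxS^{-1}-x$ for small $t\ne0$. Then $hM\subset N$. Let $p$ be the projection onto $N$.

Passing from $x$ to $x+ph$ changes each $F$ by an operator with range in $N$. In particular, $M$ remains $\mathcal O$-invariant. Then adding $(1-p)h$, which vanishes on $M$, changes each $F$ by an operator that vanishes on $M$. So $F(x+h)=SF(x)S^{-1}$ has the same compression to $M\ominus N$ as $F(x)$. This proves (ii).

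Apply (ii) to direct sums $\pi\oplus\pi'$ and use (P). We find that, for the representations in the definition of $\Omega^{\rm env}$, every intertwiner $\pi(z)\to\pi'(z)$ intertwines $\pi$ with $\pi'$. In particular $\pi(z)$ determines $\pi$, and the classes
$$E_l=\{\pi(z):\ \|\pi\|_{K_l}\le l\}$$
are stable. By (i) and (P), $E_l^{\varepsilon_{l+1}/l}\subset E_{l+2}$. So $\Omega^{\rm env}=\bigcup E_l$ is a similarity invariant domain containing $\Omega$.

The formula $F(\pi(z))=\pi(F)$ extends NC functions to $\Omega^{\rm env}$. It satisfies $\|F\|_{E_l}\le l\|F\|_{K_l}$ for matrices of every size, so it also extends operator-valued functions. The extension is unique: an NC function that vanishes at $x$ also vanishes at $x|M$, at $(x|M)/N$, and at all similar tuples. Thus $\Omega^{\rm env}$ is an extension of $\Omega$.

Let $\Omega'$ be any extension. Restriction is a continuous bijection between the Fréchet spaces of operator-valued NC functions on $\Omega'$ and on $\Omega$. By the open mapping theorem, evaluation at any $y\in\Omega'$ gives a representation of $\mathcal O(\Omega)$ with $\|\pi\|_{K_l}<\infty$ for some $l$. Hence $\Omega'\subset\Omega^{\rm env}$.

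Finally, $\Omega$ is a domain of holomorphy exactly when $\Omega=\Omega^{\rm env}$. By (P), and because $\pi(z)$ determines $\pi$, this means that $\Omega$ is similarity invariant and satisfies condition (3) of Theorem B. ∎

## 7. Proof of Theorem D

The use of property (T) to separate finite-dimensional representations uniformly follows Voiculescu [V].

Let $s_1,\dots,s_g$ be a symmetric generating set of $SL_3(\mathbb Z)$. By property (T) there is $\kappa\in(0,1)$ such that, in every finite-dimensional unitary representation, $g^{-1}\sum_rs_r$ has spectrum in $[-1,1-\kappa]\cup\{1\}$. The eigenvalue $1$ occurs exactly when there is a nonzero invariant vector.

Choose pairwise inequivalent finite-dimensional irreducible unitary representations $u_1,u_2,\dots$, for instance from congruence quotients. Put
$$\ell_j(x)=1-\frac1g\sum_ru_j(s_r)\otimes x^r,\qquad K_l=\{x:\ \|x\|\le l,\ \|\ell_j(x)^{-1}\|\le l\text{ for all }j\ge l\}.$$
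These classes are stable and $K_l^{1/(2l)}\subset K_{2l}$. So $\Omega=\bigcup K_l$ is a domain, and it is similarity invariant.

It is the increasing union of the similarity invariant domains
$$\Omega^{(m)}=\Big\{x:\ \bigoplus_{j\ge m}\ell_j(x)\text{ is invertible}\Big\}.$$
The function $\|x\|+\|(\bigoplus_{j\ge m}\ell_j(x))^{-1}\|$ is plurisubharmonic on $\Omega^{(m)}$. It is bounded on a class $K$ exactly when $K\Subset\Omega^{(m)}$. Hence $\Omega^{(m)}$ is uniformly pseudoconvex, and is a domain of holomorphy by Theorem C. The finite-dimensional affine slices of $\Omega$ are increasing unions of pseudoconvex sets, so they are pseudoconvex.

Now consider the discs
$$\varphi_k(\zeta)=(1+\kappa\zeta/2)\big(\overline{u_k(s_1)},\dots,\overline{u_k(s_g)}\big),\qquad|\zeta|\le1.$$
The matrix $\ell_j(\varphi_k(\zeta))$ is normal. Its eigenvalues are $1-\lambda-\kappa\zeta\lambda/2$, where $\lambda$ runs over the spectrum of $g^{-1}\sum_rs_r$ in $u_j\otimes\overline{u_k}$. They have modulus at least $\kappa/2$ if $\lambda\ne1$, and modulus $\kappa|\zeta|/2$ if $\lambda=1$. By Schur's lemma, $\lambda=1$ occurs exactly when $j=k$.

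Thus every disc $\varphi_k$ lies in $\Omega$, and all their boundaries lie in one $K_l$. The direct sum $\varphi=\bigoplus_k\varphi_k$ satisfies $\varphi(\zeta)\in\Omega$ for $0<|\zeta|\le1$, but $\varphi(0)\notin\Omega$. So $\varphi(0)$ is a boundary point.

By the maximum principle, $\pi=\bigoplus_k\mathrm{ev}_{\varphi_k(0)}$ satisfies $\|\pi\|_{K_l}\le1$. Therefore $\varphi(0)$ belongs to the open class $\Omega^{\rm env}$, to which every NC function extends. ∎

## 8. Approximation, extension and realization

**Corollary 9.** *Let $\Omega$ be a uniformly pseudoconvex operator domain.*

(a) *If $K=\widehat K\Subset\Omega$ and $\varepsilon>0$, every $F\in\mathcal N(K^\varepsilon)$ is a uniform limit on $K$ of elements of $\mathcal O(\Omega)$.*

(b) *Let $V$ be the common zero set of a family $\mathcal S\subset\mathcal O(\Omega)$. Every bounded NC function $f$ on $V$ extends to an NC function on $\Omega$ with the same supremum norm.*

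*Proof.* Write $\omega_{x,\xi,\eta}(F)=\langle F(x)\xi,\eta\rangle$. Suppose $\omega_{x,\xi,\eta}$ vanishes on $\mathcal O(\Omega)$. Then $M=\overline{\{G(x)\xi:G\in\mathcal O(\Omega)\}}$ is orthogonal to $\eta$, and $x|M\in\Omega$ by Step 2 of Section 5. So $\omega_{x,\xi,\eta}$ also kills every NC function defined at both $x$ and $x|M$.

(a) The class $K$ is stable, and we may assume $K^\varepsilon\subset\Omega$. By Proposition 1(c), a bounded functional on $C^*(K)$ acts on $F$ and on $\mathcal O(\Omega)$ as $\omega_{x,\xi,\eta}$, with $x=\sigma(z)\in\widehat K=K$. If it vanishes on $\mathcal O(\Omega)$, then $x|M\in\widehat K=K$, so it kills $F$. Apply Hahn–Banach.

(b) Let $K=\widehat K_l$, let $\mathcal A$ be the closure of $\mathcal O(\Omega)$ in $C^*(K)$, and let $\mathcal J$ be the closed ideal of $\mathcal A$ generated by $\mathcal S$.

By (BRS) and Hahn–Banach, each nonzero $\omega\in\mathcal J^\perp$ has the form $\langle\pi(\cdot)\xi,\eta\rangle$. Here $\pi$ is a unital completely contractive representation of $\mathcal A/\mathcal J$ on a separable space, and $\|\xi\|\|\eta\|=\|\omega\|$. By Theorem B, $\omega=\omega_{x,\xi,\eta}$ with $x\in V\cap K$.

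Put $\Lambda(\omega_{x,\xi,\eta})=\langle f(x)\xi,\eta\rangle$ for $x\in V\cap K$. Since $x|M\in V$ whenever $x\in V$, the first paragraph and direct sums show that $\Lambda$ is well defined and linear on $\mathcal J^\perp$. Its norm is at most $\|f\|_V$. Extend it to $\mathcal A^*$ with the same norm, and define
$$\langle F_l(x)\xi,\eta\rangle=\Lambda(\omega_{x,\xi,\eta})\qquad(x\in K).$$
Then $F_l$ is an NC function on $\widehat K_l$, is bounded by $\|f\|_V$, and agrees with $f$ on $V\cap\widehat K_l$. A pointwise weak operator cluster point of $(F_l)$ is the required extension. ∎

Augat and McCarthy [AuM, §6] ask whether three of their results hold when $B_\delta$ is not balanced. These are automatic strong continuity, the realization formula, and unique extension from matrices.

The third fails, because $B_\delta$ may have operator points but no matrix points. An example is $\delta(x)=\binom{x^3}{x^4}(x^1\ \ x^2)-I_2$, which vanishes at a pair of Cuntz isometries and their adjoints.

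We now prove the first two for every $\delta$, on a separable Hilbert space. An NC function in their sense is one in ours, because it extends to finite-dimensional points by $F(x\otimes1)=F(x)\otimes1$.

**Corollary 10.** *Let $\delta$ be any $I\times J$ matrix of free polynomials, and let $F$ be an NC function on the operator polyhedron $B_\delta$.*

(a) *On each $K_l=\{\|\delta(x)\|\le1-1/l,\ \|x\|\le l\}$, the function $F$ is sequentially strongly continuous and is a uniform limit of free polynomials.*

(b) *If $\|F\|_{B_\delta}\le1$, there are a Hilbert space $\mathcal M$ and an isometry $\begin{pmatrix}A&B\\C&D\end{pmatrix}:\mathbb C\oplus\mathcal M^I\to\mathbb C\oplus\mathcal M^J$ such that, with identity tensor factors suppressed,*
$$F(x)=A+B\,\delta(x)\,[1-D\,\delta(x)]^{-1}C.$$

*Proof.* (a) Continuity is Proposition 1(b). By Proposition 1(c), a functional on $C^*(K_l)$ that annihilates the polynomials acts on NC functions as $\omega_{x,\xi,\eta}$ with $x\in B_\delta$. Let $M$ be the closure of $\{p(x)\xi:p\text{ a free polynomial}\}$. As in [M], $x|M\in B_\delta$, so $F(x)\xi\in M\perp\eta$. Apply Hahn–Banach.

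(b) The domain $\{(Z,w):\|Z\|<1,\ \|w\|<R\}$, where $Z$ is an $I\times J$ matrix of variables, is uniformly pseudoconvex. Apply Corollary 9(b) to the function $F(w)$ on the variety $Z=\delta(w)$. This gives an NC function $G_R$, bounded by $1$, with $G_R(\delta(x),x)=F(x)$ for $\|x\|<R$. By the Schwarz lemma,
$$\|F(x)-G_R(\delta(x),0)\|\le2\|x\|/R.$$
A pointwise weak operator cluster point $G$ of $G_R(\cdot,0)$, as $R\to\infty$, therefore satisfies $F=G\circ\delta$.

The ball $\{\|Z\|<1\}$ is a balanced polyhedron, and (b) is proved for balanced polyhedra in [AuM, §6]. Substituting $Z=\delta(x)$ in the realization of $G$ completes the proof. ∎
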